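# Algebraicity of embeddings with ample normal bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a compact submanifold with ample normal bundle of an arbitrary complex manifold $M$. Assume that $\dim S>\operatorname{codim}S$ and that the deformations of $S$ generate its normal bundle. We prove that a neighbourhood of $S$ carries $\dim M$ independent meromorphic functions, and that every vector bundle near $S$ has a meromorphic frame. If the deformations form a very ample system, a proper modification of the neighbourhood is an open subset of a projective manifold. The inequality on the dimensions is sharp. For submanifolds moving freely, this extends the classical algebraization theorem for hypersurfaces to higher codimension and answers a question of Falla Luza, Loray and Pereira.

## 0. Introduction

We consider a connected compact submanifold $S$, of dimension $d$ and codimension $m$, in a complex manifold $M$ of dimension $n=d+m$. We ask when the germ of $M$ along $S$ is algebraic. The manifold $M$ is assumed neither compact nor Kähler.

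Abate, Bracci and Tovena [ABT], following Grauert [G] and Griffiths [Gr], compare this germ with its simplest algebraic model, the total space of the normal bundle $N_S$. They compute the classes that obstruct an isomorphism order by order. These classes are often non-zero, and one would like to know what the neighbourhood can be in that case.

When $N_S$ is ample, the basic invariant is the field $\mathbb K$ of germs along $S$ of meromorphic functions. Hartshorne [H] proved that its transcendence degree is at most $n$. Equality holds for algebraic germs, so the first problem is the existence of meromorphic functions.

For hypersurfaces the answer is known. If $d\ge2$ the germ is always algebraic, by Rossi's theorem [R]; see also [Gr, Gi]. Positive curves in surfaces, instead, can have non-algebraic neighbourhoods [FL, FLS]. The proofs for hypersurfaces depend on the line bundle $\mathcal O(S)$, or on filling in a strongly pseudoconcave boundary. Neither tool is available when $m\ge2$.

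Falla Luza, Loray and Pereira [FLP] showed that for all $d\le m$ there are germs with ample normal bundle and $\mathbb K=\mathbb C$. They also showed that their construction cannot work when $d>m$, and raised the question of what happens in that range [FLP, Question 1.1].

We shall call $S$ *free* if its deformations in $M$ generate $N_S$. This is the setting of the work of Hirschowitz [Hi] and Hwang [Hw] on the formal principle. If $N_S$ is globally generated and $H^1(S,N_S)=0$, then $S$ is free in every $M$.

Our main result (Theorems 4.1, 4.2 and 5.1) is the following.

*Let $S$ be free, with ample normal bundle and $d>m$. Then $\mathbb K$ has transcendence degree $n$, and every vector bundle near $S$ has a meromorphic frame. If the deformations of $S$ form a very ample system of sections of $N_S$, then a proper modification of a neighbourhood of $S$ is an open subset of a projective manifold with function field $\mathbb K$.*

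For every $d\le m$ there are free counterexamples (Example 6.1). Thus, for free submanifolds, $d>m$ is exactly the range in which an ample normal bundle forces algebraicity. We do not settle the question of [FLP] for submanifolds that are not free.

Families of cycles have long been used to produce meromorphic functions, notably by Campana [C] and by Barlet and Magnússon [BM], with compactness of the cycle space as a main ingredient. Here the parameter space is only a small ball, and the inequality $d>m$ takes the place of compactness.

Consider two deformations $S_b$ and $S_c$ of $S$ through a fixed point $x$. In general they meet along a connected submanifold of the projective manifold $S_c$. Its equations can be recovered by linear algebra from a finite jet at $x$, as a rational function is recovered from finitely many Taylor coefficients. Hence the relation $p\in S_b$ is defined by equations with separated variables,
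$$\sum_i f_i(b)\,g_i(p)=0 .$$
Suitably normalized, the $g_i$ are meromorphic functions along all of $S$.

Section 1 describes free submanifolds. Section 2 proves the separation of variables, and Section 3 shows how to descend from the family to $M$. The main theorems are proved in Sections 4 and 5. In Section 6 we deduce an algebraicity criterion for foliations, extending that of [FLP] beyond projective space, and we show that the bound is sharp.

## 1. Free submanifolds

We keep the notation above, with $d,m\ge1$. We write $\mathbb K_y$ for the field of meromorphic germs on $M$ at a point $y$. We need two known results.

**Theorem 1.1** (Hartshorne [H, Theorem 6.7]; see also [FLP]). *If $N_S$ is ample, then $\operatorname{tr.deg}_{\mathbb C}\mathbb K\le n$. If equality holds, $\mathbb K$ is finitely generated.*

**Theorem 1.2** (Sommese; see [La, Theorem 7.1.1]). *On a connected projective manifold of dimension $d$, the zero set of a section of an ample bundle of rank $m<d$ is non-empty and connected.*

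A *family of deformations* of $S$ consists of a ball $B$ centered at $0$ and a submanifold $\mathcal U\subset B\times M$ such that the projection $\pi\colon\mathcal U\to B$ is a proper submersion with fiber $S$ over $0$. We denote the fibers by $S_b\subset M$ and the second projection by $e\colon\mathcal U\to M$.

Each $w\in T_bB$ defines a section $s_w$ of $N_{S_b}$. The vector $(w,v)$ is tangent to $\mathcal U$ at $(b,p)$ if and only if $v\equiv s_w(p)$ modulo $T_pS_b$.

**Definition 1.1.** The submanifold $S$ is *free* if it has a family of deformations such that the sections $s_w$, for $w\in T_0B$, generate $N_S$. Equivalently, $e$ is a submersion along $\{0\}\times S$.

Replacing $B$ by a linear slice, we identify $W=T_0B$ with a subspace of $H^0(S,N_S)$. Each conormal space $N_x^*$ is then a subspace of $W^*$. If $P$ is the bundle of lines in $N_S^*$, we obtain a map
$$\varphi\colon P\longrightarrow\mathbb P(W^*)$$
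to the space of lines in $W^*$. When $N_S$ is ample, so is $\varphi^*\mathcal O(1)$, and hence $\varphi$ is finite.

**Definition 1.2.** The submanifold $S$ is *strongly free* if the family can be chosen so that $\varphi$ is an embedding.

**Example 1.1.** If $H^1(S,N_S)=0$, Kodaira's theorem [K] gives a family with $W=H^0(S,N_S)$. Then $S$ is free if $N_S$ is globally generated, and strongly free if $N_S$ is very ample. These conditions involve only the pair $(S,N_S)$.

**Example 1.2.** If $TM$ is generated near $S$ by holomorphic vector fields, their flows show that $S$ is free.

*From here to the end of Section 5 we assume that $S$ is free, that $N_S$ is ample, and that $d>m$.*

We shrink $B$ so that $e$ is a submersion and all the bundles $N_{S_b}$ are ample. Let $L$ be the determinant of the normal bundle of $\mathcal U$ in $B\times M$. Its restriction to $S_b$ is the ample line bundle $\det N_{S_b}$.

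For $x,y\in S$ we put
$$B_x=\{b\in B: x\in S_b\},\qquad \mathcal U_x=\pi^{-1}(B_x),\qquad B_{x,y}=B_x\cap B_y,$$
$$W_x=\{s\in W:s(x)=0\},\qquad W_{x,y}=W_x\cap W_y,\qquad \Delta_x=\{y\in S: N_x^*\cap N_y^*\ne0\}.$$
The sets $B_x$ and $\mathcal U_x$ are manifolds, and $T_0B_x=W_x$. The map $e\colon\mathcal U_x\to M$ is a submersion at $(0,y)$ exactly when $y\notin\Delta_x$. In that case $B_{x,y}$ is smooth at $0$, with tangent space $W_{x,y}$.

**Definition 1.3.** A pair $(x,y)\in S\times S$ is *good* if $y\notin\Delta_x$ and $W_{x,y}$ contains a section transverse to the zero section.

This condition is symmetric in $x$ and $y$.

**Lemma 1.3.**

(i) *For every $x\in S$, the set $\Delta_x$ has codimension at least $2$ in $S$.*

(ii) *The good pairs form a non-empty Zariski open subset of $S\times S$.*

(iii) *If $S$ is strongly free, every point of $S$ belongs to a good pair.*

*Proof.* The set $\varphi^{-1}(\mathbb P(N_x^*))$ has dimension $m-1$. Hence, for $i\ge1$, the points $y$ with $\dim(N_x^*\cap N_y^*)=i$ form a set of dimension at most $m-i$. Since $m-1\le d-2$, this gives (i).

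For such $y$, the space $W_{x,y}$ has codimension $m-i$ in $W_x$. Therefore
$$\dim\{(s,y)\in W_x\times\Delta_x: s(y)=0\}\le\dim W_x,$$
and a general $s\in W_x$ has finitely many zeros on $\Delta_x$.

Suppose that $W_x$ contains a transverse section. Then a general $s\in W_x$ is transverse, and its zero set has dimension $d-m\ge1$. So $s$ has a zero $y\notin\Delta_x$, and $(x,y)$ is good.

A general $s\in W$ is transverse by Bertini's theorem, and has a zero by Theorem 1.2. Thus good pairs exist. The spaces $W_{x,y}$ form a vector bundle over the Zariski open set $\{y\notin\Delta_x\}$, and transversality is a Zariski open condition. This proves (ii).

Now let $\varphi$ be an embedding. Then $\Delta_x=\{x\}$, so $W_x$ generates $N_S$ away from $x$, and its general element is transverse there. Since $\varphi$ is an immersion,
$$W_x\longrightarrow T_x^*S,\quad s\longmapsto\xi\circ ds_x,\quad\text{is surjective for every }\xi\in N_x^*\setminus\{0\}. \tag{1.1}$$
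Indeed, suppose that $v\ne0$ annihilates the image. Then, in a local frame, the functional $s\mapsto\xi(ds_x(v))$ on $W$ belongs to $N_x^*$, so some lift of $v$ to $P$ lies in the kernel of $d\varphi$.

By (1.1), the sections in $W_x$ that are not transverse at $x$ have codimension at least $d-m+1>0$. Hence $W_x$ contains a transverse section, and (iii) follows. ∎

**Lemma 1.4.** *If $(x,y)$ is good, there are points $c\in B_{x,y}$ arbitrarily close to $0$ such that $S_c$ meets $S$ transversally along a connected submanifold.*

*Proof.* In a smooth tubular neighbourhood, $S_b$ is the graph of a smooth section $\sigma_b$ of $N_S$, with $\sigma_0=0$. Let $s\in W_{x,y}$ be transverse, and let $c(t)$ be an arc in $B_{x,y}$ with $c(0)=0$ and $c'(0)=s$. Then $t^{-1}\sigma_{c(t)}\to s$ in $C^1$. So, for small $t\ne0$, the intersection $S\cap S_{c(t)}$ is transverse and diffeomorphic to the zero set of $s$. The latter is connected by Theorem 1.2. ∎

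## 2. Separation of variables

Fix a good pair $(x,y)$, and let $A=\mathcal O_{B_x,0}$ be the ring of holomorphic germs on $B_x$ at $0$. If $F$ is a holomorphic vector bundle on a neighbourhood of $S$ in $M$, we write $\mathcal F_y$ for the stalk at $y$ of its sheaf of sections.

**Definition 2.1.** A germ at $(0,y)\in B_x\times M$ of a section of the pull-back of $F$ has *separated variables* if it is a finite sum $\sum_i f_i(b)g_i(p)$ with $f_i\in A$ and $g_i\in\mathcal F_y$. In other words, it lies in the algebraic tensor product $A\otimes_{\mathbb C}\mathcal F_y$.

The next result is the main step of the paper.

**Proposition 2.1.** *Let $G$ be a vector bundle on a neighbourhood of $\{0\}\times S$ in $\mathcal U_x$, and let $\Phi\colon e^*F\to G$ be a surjective morphism. Regard $G$ as a sheaf on $B_x\times M$ supported on $\mathcal U_x$. Then the kernel of the induced morphism $\operatorname{pr}_M^*F\to G$ is generated at $(0,y)$ by germs with separated variables.*

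*Proof.* Choose $c_0\in B_{x,y}$ as in Lemma 1.4. We take it so close to $0$ that $F$ is defined near $S_{c_0}$ and $e\colon\mathcal U_x\to M$ is a submersion at $(c_0,y)$. In what follows, $(b,c)\in B_x\times B_x$ is close to $(0,c_0)$. The intersections
$$V_{b,c}=S_b\cap S_c$$
form a smooth family of connected compact manifolds through $x$.

Pull back $G$ to $B_x\times\mathcal U_x$ by the map $(b,c,p)\mapsto(b,p)$. By transversality, the result $\tilde G$ is a vector bundle on the total space of the family $V_{b,c}$. In particular, it is flat over the parameters $(b,c)$. Let $\mathcal K$ be the kernel of the surjection from the pull-back of $F$ onto $\tilde G$. By flatness, its restriction to the fiber over $(b,c)$ is
$$\mathcal K_{b,c}=\ker\bigl(F|_{S_c}\longrightarrow\tilde G|_{V_{b,c}}\bigr).$$

Choose $a$ so large that, on $S_{c_0}$, the sheaf $\mathcal K_{0,c_0}\otimes L^a$ is globally generated, and neither it nor $F\otimes L^a$ has higher cohomology. The spaces
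$$H_c=H^0(S_c,F\otimes L^a)$$
form a holomorphic vector bundle near $c_0$, of which we fix a frame. The natural map
$$r_{b,c}\colon H_c\longrightarrow H^0(V_{b,c},\tilde G\otimes L^a)$$
is surjective at $(0,c_0)$. Here and below $L$ is taken on $S_c$.

Let $j_{b,c}$ be the map sending a section on $V_{b,c}$ to its $k$-jet at $x$. Since $V_{0,c_0}$ is compact and connected, we can choose $k$ so that $j_{0,c_0}$ is injective.

We now write the equation $j_{b,c}r_{b,c}(t)=0$ explicitly. Take coordinates $(z',z'')\in\mathbb C^m\times\mathbb C^d$ centered at $x$, with $S=\{z'=0\}$. We may assume that $c_0$ was chosen so close to $0$ that all the members involved are graphs $z'=h_b(z'')$ near $x$. Trivialize $F$ near $x$, $G$ near $(0,x)$, and $L$ near $(c_0,x)$. Then $\Phi|_{S_b}$ is a matrix $\Phi_b(z'')$, and an element $t\in H_c$ is a vector $t(z'')$.

Put $J=\mathbb C\{z''\}/(z'')^{k+1}$ and $g=\operatorname{rk}G$. Define
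$$T_{b,c}\colon H_c\oplus\operatorname{Mat}_{g\times m}(J)\longrightarrow J^g,\qquad T_{b,c}(t,u)=\Phi_b\,t-u\,(h_b-h_c).$$
Near $x$, the manifold $V_{b,c}$ has the reduced equations $h_b-h_c=0$. Hence the kernel of $T_{b,c}$ projects onto the kernel of $j_{b,c}r_{b,c}$. Each matrix entry of $T_{b,c}$ is a finite sum of products of a function of $b$ and a function of $c$. That is, it belongs to
$$A\otimes_{\mathbb C}\mathcal O_{B_x,c_0}. \tag{2.1}$$

We claim that $T_{b,c}$ has constant rank. The map $h_b-h_c$ vanishes at $z''=0$ and has rank $m$ there. So the image of $u\mapsto u(h_b-h_c)$ has constant dimension, say $\kappa$. By upper semicontinuity of $h^0$,
$$\operatorname{rk}T_{b,c}=\kappa+\operatorname{rk}(j_{b,c}r_{b,c})\le\kappa+h^0(V_{b,c},\tilde G\otimes L^a)\le\kappa+h^0(V_{0,c_0},\tilde G\otimes L^a)=\operatorname{rk}T_{0,c_0}.$$
Since rank is lower semicontinuous, these are all equalities. The claim follows, and so does the injectivity of $j_{b,c}$. Thus $\ker T_{b,c}$ projects onto
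$$\ker r_{b,c}=H^0(S_c,\mathcal K_{b,c}\otimes L^a).$$

By Cramer's rule, $\ker T$ has a frame $(t_i,u_i)$ whose coordinates are polynomials in the entries of $T$. These coordinates belong to the ring (2.1). The $t_i$ are holomorphic sections of $\mathcal K\otimes L^a$ that generate it on the central fiber. By Nakayama's lemma they generate its stalk at $(0,c_0,y)$. After trivializing $L$ near $(c_0,y)$, each $t_i$ is a finite sum of products of an element of $A$ and a section of $e^*F$ depending only on $(c,p)$.

Finally, $e\colon\mathcal U_x\to M$ is a submersion at $(c_0,y)$. So near $(0,c_0,y)$ the sheaf $\mathcal K$ is the pull-back of the kernel in the statement. Restricting the $t_i$ along a local section $p\mapsto(c(p),p)$ of $e$, with $c(y)=c_0$, gives the required generators. ∎

Taking $F$ and $G$ trivial of rank one, and $\Phi$ the identity, we obtain:

**Corollary 2.2.** *The ideal of $\mathcal U_x$ in $B_x\times M$ is generated at $(0,y)$ by functions with separated variables.*

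## 3. Descent from the family

We keep the good pair $(x,y)$. Let $\mathbb L$ be the field of germs along $\{0\}\times S$ of meromorphic functions on $\mathcal U_x$. Let $\mathbb L_y$ be the field of meromorphic germs on $\mathcal U_x$ at $(0,y)$. Pull-back by $e$ and by $\pi$ gives compatible inclusions
$$\mathbb K\subset\mathbb L\subset\mathbb L_y,\qquad\mathbb K\subset\mathbb K_y\subset\mathbb L_y,\qquad A\subset\mathbb L.$$

The vectors tangent to the fibers of $e\colon\mathcal U_x\to M$ form the kernel of the generically surjective map $w\mapsto s_w(p)$. This map is defined on the trivial bundle $\pi^*TB_x$. By Cramer's rule its kernel has a meromorphic frame $D_1,\dots,D_l$ along all of $\{0\}\times S$.

The $D_j$ are derivations of $\mathbb L$ and of $\mathbb L_y$, and they kill $\mathbb K_y$. If $E$ is a vector bundle near $S$, they kill the pull-backs of its transition functions. Hence they also act on meromorphic sections of $e^*E$.

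**Lemma 3.1.** *Let $u$ be a germ along $\{0\}\times S$ of a meromorphic section of $e^*E$ on $\mathcal U_x$. If $D_ju=0$ for all $j$, then $u$ is the pull-back of a germ along $S$ of a meromorphic section of $E$. In particular, the elements of $\mathbb L$ killed by all the $D_j$ are exactly those of $\mathbb K$.*

*Proof.* For $p\in S\setminus\Delta_x$, the map $e$ is a submersion at $(0,p)$. So the germ of $u$ there is the pull-back of a unique meromorphic germ at $p$. These germs fit together into a meromorphic section $\bar u$ of $E$ along $S\setminus\Delta_x$.

Let $p\in\Delta_x$. By Lemma 1.3(i), there are coordinates $(\zeta,\eta)\in\mathbb C^2\times\mathbb C^{n-2}$ centered at $p$ such that the plane $\{\eta=0\}$ lies in $S$ and meets $\Delta_x$ only at $p$. For small $\varepsilon$, the section $\bar u$ is defined near the compact set $\{|\zeta|=\varepsilon,\ \eta=0\}$. It is therefore defined on the product of a spherical shell and a polydisc.

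By the Hartogs–Levi extension theorem (see [Si]), it extends meromorphically to the product of the ball and the polydisc. We may choose the coordinates so that $S$ is linear. The part of $S\setminus\Delta_x$ in this product is then connected, so the extension agrees with $\bar u$ along it. Hence $\bar u$ extends along all of $S$. ∎

Put $\Lambda=\mathbb L\otimes_{\mathbb K}\mathbb K_y$, with the $D_j$ acting on the first factor. The following argument is standard in differential algebra; see [Ko].

**Lemma 3.2.** *The only ideals of $\Lambda$ stable under all the $D_j$ are $0$ and $\Lambda$. In particular, the multiplication map $\Lambda\to\mathbb L_y$ is injective.*

*Proof.* In a non-zero stable ideal, choose a non-zero element $\lambda=\sum_{i=1}^r a_i\otimes g_i$ with $r$ minimal. Then the $g_i$ are linearly independent over $\mathbb K$, and we may assume $a_1=1$.

Each $D_j\lambda$ has a shorter expression, so it vanishes. Thus $D_ja_i=0$ for all $i$ and $j$, and $a_i\in\mathbb K$ by Lemma 3.1. So $\lambda=1\otimes g$ for some $g\ne0$, and $\lambda$ is a unit. The last assertion follows because the kernel of $\Lambda\to\mathbb L_y$ is a proper stable ideal. ∎

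## 4. Meromorphic functions and vector bundles

**Theorem 4.1.** *Let $S$ be a connected compact free submanifold of a complex manifold $M$. Assume that $N_S$ is ample and $\dim S>\operatorname{codim}S$. Then the field of germs along $S$ of meromorphic functions is finitely generated, of transcendence degree $\dim M$.*

*Proof.* Fix a good pair $(x_0,y)$. By Theorem 1.1, it suffices to show that the differentials of the elements of $\mathbb K$ span an $n$-dimensional space over $\mathbb K_y$. Suppose not. Then there is a non-zero germ $v$ at $y$ of a holomorphic vector field on $M$ that kills $\mathbb K$. We regard $v$ also as the vector field $(0,v)$ on $B\times M$.

We first show that $v$ is tangent to $\mathcal U_x$ near $(0,y)$ whenever $(x,y)$ is good. Let $\sum_i f_i(b)g_i(p)$ be one of the generators given by Corollary 2.2. It vanishes on $\mathcal U_x$, so Lemma 3.2 gives
$$\sum_i f_i\otimes g_i=0\quad\text{in }\Lambda.$$
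The derivation $v$ of $\mathbb K_y$ is $\mathbb K$-linear. Applying $1\otimes v$, we get $\sum_i f_i\otimes v(g_i)=0$. Hence $\sum_i f_i\,v(g_i)$ vanishes on $\mathcal U_x$. So $v$ preserves the ideal of $\mathcal U_x$, as asserted.

We next show that $v$ is tangent to the whole family $\mathcal U$. On a connected neighbourhood $\mathcal U'$ of $(0,y)$ in $\mathcal U$, consider the holomorphic section
$$\theta(b,p)=v(p)\bmod T_pS_b$$
of the normal bundle. Put
$$\mathcal T=\{(x,b,p)\in S\times\mathcal U': x\in S_b\}.$$
This is a manifold, and its projection to $S$ is a submersion with fibers $\mathcal U_x\cap\mathcal U'$. The pair $(x,y)$ is good for all $x$ near $x_0$. By the previous paragraph and the identity theorem on each fiber, the pull-back of $\theta$ vanishes on a neighbourhood of $(x_0,0,y)$ in $\mathcal T$.

By Lemma 1.4, this neighbourhood contains a point $(x_0,c,y)$ with $S_c$ transverse to $S$. At such a point the projection $\mathcal T\to\mathcal U'$ is a submersion. So $\theta$ vanishes on a non-empty open set, and hence on $\mathcal U'$.

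Finally, choose $(b,p)\in\mathcal U'$ with $v(p)\ne0$. The flow of $v$ preserves $\mathcal U$ and fixes the coordinate $b$. Therefore the local integral curve through $p$ lies in $S_b$, and the germ at $b$ of $\{b':p'\in S_{b'}\}$ does not depend on the point $p'$ of this curve.

The annihilator of the tangent space to that germ is the conormal space of $S_b$ at $p'$, viewed in $(T_bB)^*$. These conormal spaces thus coincide along a curve. This contradicts the finiteness of the map $\varphi$ associated with the ample bundle $N_{S_b}$. ∎

The same method applies to vector bundles. For algebraization theorems for bundles when the ambient space is already algebraic, compare [F].

**Theorem 4.2.** *Under the hypotheses of Theorem 4.1, let $E$ be a holomorphic vector bundle of rank $\rho$ near $S$. Then $E$ has $\rho$ generically independent meromorphic sections on a neighbourhood of $S$.*

*Proof.* Fix a good pair $(x,y)$, and regard $\Lambda$ as a subring of $\mathbb L_y$. For large $a$, the bundles $L^a$ and $E\otimes L^a$ on $S$ are globally generated and have no higher cohomology. Their sections therefore extend to a neighbourhood of $\{0\}\times S$ in $\mathcal U_x$.

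Choose sections $\tau_0,\dots,\tau_r$ generating $L^a$, with $\tau_0(0,y)\ne0$. Choose sections $\sigma_1,\dots,\sigma_\rho$ of $e^*E\otimes L^a$ forming a basis at $(0,y)$. The quotients $\varepsilon_i=\sigma_i/\tau_0$ form an $\mathbb L$-basis of the meromorphic sections of $e^*E$.

For each $i$, apply Proposition 2.1 to $F=\mathcal O\oplus E^{r+1}$ and to the surjection
$$\Phi(t,u_0,\dots,u_r)=t\sigma_i-\sum_j u_j\otimes\tau_j$$
onto $e^*E\otimes L^a$. The kernel contains a germ with $t=1$. So one of its generators with separated variables has $t(0,y)\ne0$. For this generator,
$$\varepsilon_i=t^{-1}\sum_j(\tau_j/\tau_0)\,u_j .$$
Hence, in a local frame of $E$ at $y$, the coordinates of the $\varepsilon_i$ lie in the fraction field of $\Lambda$.

Let $u$ be a member of that local frame. Inverting the coordinate matrix, we see that the ideal
$$\{\lambda\in\Lambda:\lambda u\in\Lambda\varepsilon_1\oplus\dots\oplus\Lambda\varepsilon_\rho\}$$
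is non-zero. It is stable under the $D_j$, because $D_ju=0$ and each $D_j\varepsilon_i$ is an $\mathbb L$-linear combination of $\varepsilon_1,\dots,\varepsilon_\rho$. By Lemma 3.2 it contains $1$.

We can therefore write $u=\sum_\alpha g_\alpha w_\alpha$. Here the $g_\alpha\in\mathbb K_y$ are linearly independent over $\mathbb K$, and the $w_\alpha$ are meromorphic sections of $e^*E$ along $\{0\}\times S$. From $D_ju=0$ and Lemma 3.2 we get $D_jw_\alpha=0$. By Lemma 3.1, the $w_\alpha$ come from meromorphic sections of $E$ along $S$. Such sections thus span the local frame over $\mathbb K_y$, and the assertion follows. ∎

## 5. Embeddings in a projective manifold

**Theorem 5.1.** *Let $S$ be a connected compact strongly free submanifold of a complex manifold $M$, with $\dim S>\operatorname{codim}S$. Then there are a neighbourhood $U$ of $S$, a projective manifold $Z$, an open set $U'\subset Z$, and a proper modification $U'\to U$ that identifies $\mathbb K$ with the field of rational functions on $Z$.*

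*Proof.* Since $\varphi$ is an embedding, $N_S$ is ample and $\Delta_x=\{x\}$ for all $x$.

Let $(x,y)$ be a good pair. Choose a finite-dimensional space $R\subset A$ such that the generators $G_i(b,p)$ of Corollary 2.2 lie in $R\otimes\mathcal O_{M,y}$. The kernel $I$ of $R\otimes_{\mathbb C}\mathbb K\to\mathbb L$ is a $\mathbb K$-subspace. It therefore defines a meromorphic map $\psi_{x,y}$ from a neighbourhood of $S$ to a Grassmannian of subspaces of $R$.

Let $(p,Q)$ be a point of the closed graph of $\psi_{x,y}$. We make two observations.

(a) If $p$ is close to $y$, then $G_i(\cdot,p)\in Q$ for all $i$. Indeed, $G_i\in I\otimes_{\mathbb K}\mathbb K_y$ by Lemma 3.2. This gives the assertion for general $p$, and the rest follows by continuity.

(b) If $y'\in S\setminus\{x\}$ and $(b,p)\in\mathcal U_x$ is close to $(0,y')$, then every element of $Q$ vanishes at $b$. For general $p$ this is the definition of $I$. It passes to the limit because $e\colon\mathcal U_x\to M$ is open near $(0,y')$.

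Suppose now that $(p,Q)$ and $(p',Q)$ both lie in the graph, with $p$ close to $y$ and $p'$ close to $y'\ne x$. By (a) and (b), for all $b$ in a fixed neighbourhood of $0$ in $B_x$,
$$p'\in S_b\ \Longrightarrow\ p\in S_b. \tag{5.1}$$

We claim that for each $(y,y')\in S\times S$ there is a finite product $\psi$ of maps $\psi_{x,y}$ with the following property: if $(p,p')$ is close to $(y,y')$, and $(p,Q)$ and $(p',Q)$ lie in the graph of $\psi$, then $p=p'$.

Assume first that $y\ne y'$. The spaces $N_x^*$ cannot all lie in $N_y^*\oplus N_{y'}^*$, because $\dim P=d+m-1>2m-1$. By Lemma 1.3 we can choose $x\ne y'$ with $(x,y)$ good and $N_x^*\not\subset N_y^*\oplus N_{y'}^*$. Comparing dimensions gives $N_y^*\not\subset N_x^*\oplus N_{y'}^*$, that is, $W_{x,y'}\not\subset W_y$.

So there are points $b\in B_x$ arbitrarily close to $0$ with $y'\in S_b$ and $y\notin S_b$. Fix one. For $(p,p')$ close to $(y,y')$, a small perturbation of $b$ violates (5.1). Hence $\psi=\psi_{x,y}$ has the required property.

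Assume next that $y=y'$. The spaces $W_{x,y}$, with $(x,y)$ good, span $W_y$. Otherwise some $\ell\in W^*\setminus N_y^*$ would lie in $N_x^*\oplus N_y^*$ for general $x$. Then $\mathbb P(N_x^*)$ would meet the $m$-dimensional space $\mathbb P(N_y^*\oplus\mathbb C\ell)$ for general $x$. This is impossible, since $\varphi$ is finite and $d>m$.

Choose $x_1,\dots,x_r$ with $(x_i,y)$ good and $\sum_i W_{x_i,y}=W_y$, and let $\psi$ be the product of the $\psi_{x_i,y}$. If the property fails, there are sequences $p_\nu\ne p'_\nu$ tending to $y$ that satisfy (5.1) for every $x_i$. Let $v\ne0$ be a limit direction of $p_\nu-p'_\nu$.

Every $b\in B_{x_i,y}$ near $0$ is a limit of points $b_\nu\in B_{x_i}$ with $p'_\nu\in S_{b_\nu}$. By (5.1) we also have $p_\nu\in S_{b_\nu}$, and so $v\in T_yS_b$. Taking $b=0$ gives $v\in T_yS$. Differentiating with respect to $b$ gives $ds_y(v)=0$ for all $s\in W_{x_i,y}$, and hence for all $s\in W_y$. This contradicts (1.1), and the claim is proved.

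Since $S\times S$ is compact, a single finite product $\psi$ works for all pairs of points in some connected neighbourhood $U$ of $S$. Shrinking $U$, we add to the components of $\psi$ a finite set of generators of $\mathbb K$. Let $\tilde U$ be the graph of the resulting map. It is a proper modification of $U$, and it projects injectively to a product of Grassmannians and projective lines. The Zariski closure $Z_1$ of its image has function field $\mathbb K$, and so has dimension $n$.

Passing to normalizations, we obtain a holomorphic map $\tilde U^\nu\to Z_1^\nu$. It has finite fibers and is injective outside a nowhere dense analytic set. Both spaces are normal of dimension $n$, so the map is open. It is then injective, and hence biholomorphic onto its image. We conclude by taking a projective resolution $Z\to Z_1^\nu$ and letting $U'$ be the preimage of $\tilde U^\nu$. ∎

**Remark 5.1.** One of the aims stated in [ABT] is the classification of foliations transverse to $S$. Such a foliation defines a retraction of a neighbourhood onto the projective manifold $S$. Under the hypotheses of Theorem 5.1, this retraction extends to a rational map $Z\dashrightarrow S$. In this range, therefore, every transverse foliation comes from a rational fibration of the single projective manifold $Z$.

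## 6. Foliations and the sharpness of the bound

We recall the leaf space construction used in [FLP]. Let $S$ be a connected compact submanifold, of positive dimension and with ample normal bundle, of a projective manifold $X$. Let $\mathcal F$ be a possibly singular holomorphic foliation of codimension $n$ on $X$. Assume that $\mathcal F$ is regular along $S$ and that $TS\cap T\mathcal F=0$.

A small smooth transversal $M$ to $\mathcal F$ containing $S$ inherits a complex structure from the local first integrals. Projection along the plaques is a holomorphic submersion $q$ from a neighbourhood of $S$ in $X$ to $M$. We note three facts.

First, the normal bundle of $S$ in $M$ is a quotient of its normal bundle in $X$, so it is ample.

Second, $q$ embeds the small deformations of $S$. So if $S$ is free, or strongly free, in $X$, it is so in $M$.

Third, let $f$ be a meromorphic germ along $S$ in $M$. By Theorem 1.1, the function $f\circ q$ is algebraic over $\mathbb C(X)$. Differentiating its monic minimal polynomial along rational vector fields tangent to $\mathcal F$ shows that the coefficients are first integrals. Thus
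$$f\circ q\ \text{ is algebraic over the field of rational first integrals of }\mathcal F. \tag{6.1}$$

**Corollary 6.1.** *Let $S$ be a connected compact free submanifold with ample normal bundle of a projective manifold $X$. Let $\mathcal F$ be a holomorphic foliation on $X$, regular along $S$, with $TS\cap T\mathcal F=0$. If $\operatorname{codim}\mathcal F<2\dim S$, then $\mathcal F$ is algebraically integrable.*

*Proof.* Put $n=\operatorname{codim}\mathcal F$. The germ $M$ has $n$ algebraically independent meromorphic functions. This is clear if $n=\dim S$, and follows from Theorem 4.1 otherwise. By (6.1), the rational first integrals of $\mathcal F$ have transcendence degree $n$. ∎

For $X=\mathbb P^N$ this is the criterion of [FLP]. By Example 1.2, freeness is automatic on every homogeneous $X$.

The following variant of the examples of [FLP] shows that the inequality $d>m$ cannot be weakened.

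**Example 6.1.** Let $1\le d\le m$ and $n=d+m$. Let $X$ be a simple abelian variety of dimension $n+1$. Let $S\subset X$ be a smooth complete intersection of $m+1$ members of a very ample linear system. Varying the equations shows that $S$ is strongly free in $X$.

The tangent spaces of $S$ sweep out a subset of the Lie algebra of $X$ of dimension at most $2d<n+1$. Hence some translation-invariant vector field is nowhere tangent to $S$. Its foliation has no non-constant rational first integral, since the stabilizer of such a function would be a proper algebraic subgroup of positive dimension.

By (6.1), the leaf space $M$ has $\mathbb K=\mathbb C$. Yet $S$ is strongly free in $M$, of dimension $d$ and codimension $m$, with ample normal bundle.

**Remark 6.1.** For $m=1$, Rossi's theorem needs no assumption on deformations. For $m\ge2$ our proof uses freeness in an essential way, and we do not know whether Theorem 4.1 holds without it.
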